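# Free $\mathbb G_a$-actions on $\mathbb A^6$ with smooth quotient morphisms need not be translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 6$ and every field of characteristic $0$, we construct fixed point free $\mathbb G_a$-actions on $\mathbb A^n$ which are not proper, although their rings of invariants are polynomial rings and their quotient morphisms $\mathbb A^n\to\mathbb A^{n-1}$ are smooth and surjective. So Kaliman's theorem that free $\mathbb G_a$-actions on $\mathbb A^3$ are translations does not extend to all dimensions, even under these hypotheses. The proof combines two ingredients: noninvertible Keller maps whose fibers are separated by a single polynomial, and a deformation theorem for monomorphisms $\mathbb A^m\to\mathbb A^{m+1}$.

## Introduction

A $\mathbb G_a$-action on $\mathbb A^n$ is a *translation* if it is generated by a partial derivative in some polynomial coordinate system. A basic problem is to find geometric conditions which force an action to be a translation. In low dimensions the absence of fixed points suffices, by the theorems of Rentschler [Ren68] for $n=2$ and Kaliman [Kal04] for $n=3$. Kaliman and Saveliev [KS04] proved more generally that free actions on smooth contractible affine threefolds are equivariantly trivial.

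Winkelmann [Win90] found a free action on $\mathbb A^4$ which is not proper, and later work concentrated on properness as the additional hypothesis. Dubouloz, Finston and Jaradat [DFJ14] proved that proper triangular actions on $\mathbb A^4$ are translations. Kaliman [Kal18] extended this to proper actions preserving a coordinate. On $\mathbb A^5$ there are proper actions without a slice [Win90, DF95]. The recent counterexample to cancellation [Ope26] even gives an action on $\mathbb A^5$ which has a slice but whose quotient is not $\mathbb A^4$.

In these examples, the failure to be a translation can be seen from the algebraic quotient morphism
$$\pi:\mathbb A^n\longrightarrow \operatorname{Spec}\big(\mathcal O(\mathbb A^n)^{\mathbb G_a}\big).$$
Either $\pi$ is not smooth, or it is not surjective, or its target is not an affine space. For instance, Winkelmann's action on $\mathbb A^4$ has a quotient morphism which contracts two planes.

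None of these defects occurs for free actions on $\mathbb A^3$. There, the smoothness of $\pi$ was proved by Deveney and Finston [DF00] as a step towards the theorem later obtained by Kaliman. In every dimension, a *proper* action with faithfully flat quotient morphism has a slice [DFG94]. This suggests the following higher dimensional form of Kaliman's theorem: a free action whose quotient morphism is a smooth surjection onto $\mathbb A^{n-1}$ should be a translation. We show that this is false.

**Theorem.** *Let $k$ be a field of characteristic $0$, and let $n\ge 6$ and $d\ge 6$. There exists a fixed point free $\mathbb G_a$-action on $\mathbb A^n_k$, preserving a coordinate $s$, with the following properties.*

*a) Its ring of invariants is a polynomial ring $k[s,f_1,\dots,f_{n-2}]$.*

*b) The quotient morphism $\pi=(s,f_1,\dots,f_{n-2}):\mathbb A^n_k\to\mathbb A^{n-1}_k$ is smooth and surjective. It is a trivial $\mathbb G_a$-bundle over $\{s\neq0\}$.*

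*c) The geometric fiber of $\pi$ over a general point of $\{s=0\}$ consists of $d$ orbits, and no fiber contains more.*

*This action is not proper. In particular it has no slice and is not a translation.*

By c), different values of $d$ give nonconjugate actions. The Theorem also has a consequence which does not mention group actions.

**Corollary.** *For every $n\ge6$ there is a surjective polynomial submersion $\mathbb C^n\to\mathbb C^{n-1}$, with general fiber isomorphic to $\mathbb C$, which has disconnected fibers. It cannot be completed to a polynomial map $\mathbb C^n\to\mathbb C^n$ with nonzero constant Jacobian determinant.*

*Proof.* Take the morphism $\pi$ of the Theorem. The action we construct is generated by the Jacobian derivation of $\pi$, so a completing polynomial would be a constant multiple of a slice. ∎

The construction also shows, in §4.3, that the same phenomenon occurs in dimension five on a variety which is stably an affine space.

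**Corollary.** *There is a smooth contractible complex affine fivefold $X$, with $X\times\mathbb A^1\simeq\mathbb A^6$, carrying a fixed point free nonproper $\mathbb G_a$-action whose quotient morphism is a smooth surjection onto $\mathbb A^4$.*

We do not settle the question in [DFJ14] whether every proper action on $\mathbb A^4$ is a translation. That question contains the cancellation problem for $\mathbb A^3$ with one added variable, see [ADWW26]. We also leave open whether our Theorem holds for $n=4$ and $n=5$. We show in §4.4 that an example on $\mathbb A^4_{\mathbb C}$ preserving a coordinate would disprove the Jacobian conjecture in the plane.

Here is the idea of the proof. A *Keller map* is a polynomial endomorphism $F$ of $\mathbb A^m$ with nonzero constant Jacobian determinant. By Alpöge's counterexample to the Jacobian conjecture [Alp26], such a map need not be injective. The morphism
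$$(s,u,v)\longmapsto (s,F(u)+sv),\qquad u,v\in\mathbb A^m,$$
is smooth, and it is the quotient morphism of a free $\mathbb G_a^m$-action which sends $u$ to $u+s\lambda$. Its fibers over $\{s=0\}$ have one component for each point of the corresponding fiber of $F$. So examples for $\mathbb G_a^m$ are immediate.

To obtain an action of $\mathbb G_a$, we must recover $u$ from $F(u)$ and one additional function. We first find Keller maps $F$ of $\mathbb A^3$ and polynomials $w$ such that $(F,w)$ is injective. This map is not a closed embedding, so $u$ is not a polynomial in $F$ and $w$. We then prove that it can be deformed over $k[s]$ so that $u$ becomes such a polynomial modulo $s$, provided the coefficients may have poles along $s=0$.

The formulas for $F$ are variants of Alpöge's map. We use its description by a polynomial with a marked simple root, see [vDdB26, Appendix A], and the "sweep and twist" pattern of its higher degree analogues, see [Gao26]. The additional feature needed here is that the marked root is a regular function which separates the fibers. The coordinate changes of Section 4 adapt the classical argument for the equivalence of embeddings [Kal91, Sri91], in the spirit of Asanuma's stable isomorphisms [Asa99].

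Section 1 contains preliminaries. The Keller maps are constructed in Section 2, and the deformation theorem is proved in Section 3. Section 4 assembles the actions.

## 1. Recollection on quotient morphisms and monomorphisms

Throughout, $k$ is a field of characteristic $0$. Statements about points refer to points over an algebraic closure of $k$.

### 1.1. Actions defined by smooth morphisms

**Lemma 1.1.** *Let $\mathcal B$ be a polynomial ring in $n-1$ variables over $k[s]$, and let $f=(f_1,\dots,f_{n-2})$ be elements of $\mathcal B$. Assume that:*

*(i) $\mathcal B[s^{-1}]=k[s^{\pm1}][f,\tau]$ for some $\tau\in\mathcal B$;*

*(ii) the morphism $\pi_0:\operatorname{Spec}(\mathcal B/s\mathcal B)\to\mathbb A^{n-2}$ defined by $f$ is smooth.*

*Then $\pi=(s,f)$ is smooth. The $k[s]$-derivation $\partial=\operatorname{Jac}(f,\,\cdot\,)$ of $\mathcal B$ generates a fixed point free $\mathbb G_a$-action with ring of invariants $k[s,f]$. If a fiber of $\pi_0$ is disconnected, this action is not proper.*

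*Proof.* The Jacobian matrix of $f$ over $k[s]$ has rank $n-2$ on $\{s\ne0\}$ by (i), and on $\{s=0\}$ by (ii). So $\pi$ is smooth. The coefficients of $\partial$ are, up to sign, the maximal minors of this matrix, so $\partial$ vanishes nowhere.

By (i), $\partial\tau$ is a unit of $\mathcal B[s^{-1}]$. Hence $\partial=\lambda s^j\,\partial/\partial\tau$ with $\lambda\in k^*$. It is therefore locally nilpotent, with kernel $\mathcal B\cap k[s^{\pm1}][f]$. By (ii), the $f_i$ are algebraically independent modulo $s$, so this intersection equals $k[s,f]$.

Let $Z=\mathbb A^n\times_{\mathbb A^{n-1}}\mathbb A^n$. It is flat over $\mathbb A^{n-1}$, so $Z\cap\{s\neq0\}$ is dense in $Z$. The image of the graph morphism $\mathbb G_a\times\mathbb A^n\to\mathbb A^n\times\mathbb A^n$ contains this dense subset. It does not contain any pair of points lying on different connected components of a fiber of $\pi$. If such a pair exists, the image is not closed, and the action is not proper. ∎

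### 1.2. Monomorphisms

A morphism between smooth varieties is a monomorphism if and only if it is injective on points and on tangent spaces. Its image need not be closed, or even locally closed. We will use two standard facts.

- **(M1)** A finite monomorphism is a closed immersion.
- **(M2)** Let $Y\to\mathbb A^r$ be a monomorphism of finite type with $Y\neq\emptyset$. It is a closed immersion over some principal open subset of $\mathbb A^r$ which meets its image.

Fact (M2) follows from (M1), because a quasi-finite morphism is finite over a dense open subset of its scheme-theoretic image.

## 2. Keller maps with a separating function

### 2.1. The construction

Fix $d\ge6$, and put $\mu=2d-4$ and
$$p(t)=t^d-t^{d-1},\qquad p_1(t)=\frac{p'(t)}{t},\qquad p_2(t)=\frac{tp'(t)-p(t)}{t^2}.$$
Then $p_1$ and $p_2$ are polynomials, and
$$p_1(0)=p_2(0)=0,\qquad p_1(1)=p_2(1)=1,\qquad p_1'(1)=\mu+1,\qquad p_2'(1)=\mu .$$
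In $k[x,y,z]$, let
$$T=1+\mu xy,\qquad \Delta=1-(\mu+1)xy+x^2z,\qquad w=\Delta T,$$
and define
$$c=x\Delta,\qquad b=\frac{1-Tp_1(w)}{x},\qquad a=\frac{T^2p_2(w)-T}{x^2}. \tag{2.1}$$

We have $w\equiv 1-xy+x^2\big(z-\mu(\mu+1)y^2\big)$ modulo $x^3$. Expanding $p_1$ and $p_2$ at $t=1$ shows that $a$ and $b$ are polynomials, and that
$$w\equiv1,\qquad b\equiv y,\qquad a\equiv\mu z+\kappa y^2\pmod x \tag{2.2}$$
for some $\kappa\in\mathbb Q$. Multiplying the formulas for $b$ and $a$ by $c$ and $c^2$ respectively gives
$$p'(w)+bc=\Delta,\qquad p(w)+bc\,w+ac^2=0. \tag{2.3}$$
So $w$ is a root of $p(t)+bc\,t+ac^2$, and $\Delta$ is the derivative of this polynomial at that root.

**Lemma 2.1.** *For all $\alpha,\beta$, the polynomial $P(t)=p(t)+\alpha t+\beta$ has a simple root.*

*Proof.* If $\alpha=\beta=0$, then $1$ is a simple root. Otherwise $0$ is not a multiple root. Every multiple root $t$ satisfies
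$$\alpha=t^{d-2}(d-1-dt),\qquad \beta=t^{d-1}\big((d-1)t-(d-2)\big).$$
It therefore satisfies $\alpha t\big((d-1)t-(d-2)\big)=\beta(d-1-dt)$, which is a nontrivial equation of degree at most $2$. So there are at most two multiple roots.

Moreover $P''=(d-1)t^{d-3}\big(dt-(d-2)\big)$ has only one nonzero root, and this root is simple. The multiplicities of the multiple roots of $P$ thus add up to at most $3+2<d$. ∎

**Proposition 2.2.** *The map $F=(c,b,a):\mathbb A^3\to\mathbb A^3$ is surjective and has Jacobian determinant $\mu$. Its general fiber has $d$ points, and no fiber has more. The map $(F,w):\mathbb A^3\to\mathbb A^4$ is a monomorphism.*

*Proof.* Differentiating (2.3) gives $\mathrm d(ac^2)=-\Delta\,\mathrm dw-w\,\mathrm d(bc)$. Hence
$$\mathrm d(bc)\wedge \mathrm d(ac^2)=-\Delta\,\mathrm d\Delta\wedge \mathrm dw=-\Delta^2\,\mathrm d\Delta\wedge \mathrm dT .$$
Taking the wedge product with $\mathrm dc$, we find
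$$c^3\,\mathrm dc\wedge \mathrm db\wedge \mathrm da=-\Delta^3\,\mathrm dx\wedge \mathrm d\Delta\wedge \mathrm dT=\mu\,x^3\Delta^3\,\mathrm dx\wedge \mathrm dy\wedge \mathrm dz .$$
So the Jacobian determinant is $\mu$.

Consider a point $(c,b,a)$ with $c\ne0$. By (2.3), the function $w$ maps its fiber into the set of simple roots of $p(t)+bc\,t+ac^2$. This map is bijective, since a simple root $w$ determines a unique point of the fiber through
$$\Delta=p'(w)+bc,\quad x=\frac c\Delta,\quad T=\frac w\Delta,\quad y=\frac{T-1}{\mu x},\quad z=\frac{\Delta-1+(\mu+1)xy}{x^2}.$$
By Lemma 2.1 this fiber is not empty. It has at most $d$ points, and exactly $d$ in general.

The locus $\{c=0\}$ is the disjoint union of $\{x=0\}$ and $\{\Delta=0\}$.

- On $\{x=0\}$ we have $w=1$. By (2.2), $F$ maps this plane bijectively onto the plane $c=0$.
- On $\{\Delta=0\}$ we have $w=0$, $b=1/x$ and $a=-T/x^2$. So $b$ and $a$ determine $x$ and $y$, and the equation $\Delta=0$ then determines $z$.

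Thus the fibers over $c=0$ have one or two points, and these are distinguished by $w$. So $(F,w)$ is injective. It is injective on tangent spaces because $F$ is étale. ∎

### 2.2. Two auxiliary monomorphisms

The next lemma allows us to pass from $(x,y,z)$ to $(F,w)$ by changing one function at a time. This is what brings the dimension in the Theorem down to $6$.

**Lemma 2.3.** *Let $e=\mu y+ax$. Then $(x,e,c,a)$ and $(e,c,a,w)$ are monomorphisms $\mathbb A^3\to\mathbb A^4$.*

*Proof.* The first map differs from $(x,y,c,a)$ by an automorphism of $\mathbb A^4$. Fix $x$ and $y$. If $x\ne0$, then $c$ has degree one in $z$. If $x=0$, then $a$ has degree one in $z$ by (2.2). This proves the first assertion.

For the second, we use Proposition 2.2. It suffices to show that the values of $e,c,a,w$ determine that of $b$, and that at every point $\mathrm db$ lies in the span of $\mathrm de,\mathrm dc,\mathrm da,\mathrm dw$. There are three cases, distinguished by the values of $c$ and $w$.

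- If $cw\neq0$, both claims follow from $b=-\big(p(w)+ac^2\big)/(cw)$.
- If $w=0$, then $x\ne0$. By (2.1) we have $x(e+b)=T^2p_2(w)-Tp_1(w)$, which is divisible by $w$. So at such a point $b=-e$, and $\mathrm d(e+b)$ is a multiple of $\mathrm dw$.
- If $c=0$ and $w\ne0$, then $x=0$ and $\mathrm dc=\mathrm dx$. By (2.2), $e-\mu b$ is divisible by $x$. So at such a point $b=e/\mu$, and $\mathrm d(e-\mu b)$ is a multiple of $\mathrm dc$. ∎

## 3. Generating deformations of monomorphisms

### 3.1. The algebra of residues

In this section $R=k[u]=k[u_1,\dots,u_m]$ and $\mathcal P=k[s^{\pm1}][X_0,\dots,X_m]$.

**3.1.1.** Let $q=(q_0,\dots,q_m)\in R[s]^{m+1}$. We regard $q$ as a deformation of its reduction $\bar q:\mathbb A^m\to\mathbb A^{m+1}$ modulo $s$. Define
$$R_q=\{\varphi(q)\bmod s\ :\ \varphi\in\mathcal P,\ \varphi(q)\in R[s]\}.$$
This is a subalgebra of $R$ containing $k[\bar q]$. It can be larger, because the coefficients of $\varphi$ may have poles along $s=0$. We call $q$ *generating* if $R_q=R$.

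**3.1.2.** A *perturbation of order $N$* of $q$ is a tuple $q'\in R[s]^{m+1}$ with $q'\equiv q$ modulo $s^N$. If the coefficients of $\varphi$ have poles of order less than $N$, then $\varphi(q')-\varphi(q)\in sR[s]$. Hence any finite subset of $R_q$ is contained in $R_{q'}$ for all perturbations $q'$ of sufficiently high order. In particular, such perturbations of a generating tuple are generating.

**Proposition 3.1.** *If $\bar q$ is a monomorphism, then $q$ has generating perturbations of arbitrarily high order.*

### 3.2. Enlarging the algebra of residues

Call a nonzero element $f\in R_q$ *admissible* for $q$ if $R_q[f^{-1}]=R[f^{-1}]$ and some maximal minor of the Jacobian matrix of $\bar q$ is invertible in $R[f^{-1}]$. The first condition means that $f^ju_1,\dots,f^ju_m\in R_q$ for some $j$. So by 3.1.2, admissibility persists under perturbations of sufficiently high order.

**Lemma 3.2.** *Let $f$ be admissible for $q$, and let $g\in R$. For every sufficiently large $N$, there is a perturbation $q'$ of order $N$ such that $fg$ is integral over $R_{q'}$.*

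*Proof.* After renumbering, the Jacobian matrix $J$ of $(\bar q_1,\dots,\bar q_m)$ is invertible over $R[f^{-1}]$. Write $q_*=(q_1,\dots,q_m)$ and $X_*=(X_1,\dots,X_m)$.

Choose $\varphi_0\in\mathcal P$ with $\varphi_0(q)\in f+sR[s]$. Every element of $R[f^{-1}]$ is the residue modulo $s$ of a fraction $\varphi(q)/\varphi_0(q)^j$ with $\varphi(q)\in R[s]$. So there are a vector $\Lambda$ and a matrix $M$, with entries in $\mathcal P[\varphi_0^{-1}]$, whose values at $q$ have residues $u$ and $J^{-1}$.

Let $\eta$ be a new variable, and put $\mathcal O=R[f^{-1}][\eta][[s]]$. Take $N$ larger than the pole orders of $\varphi_0$ and of all numerators just chosen. Evaluation at
$$(q_0+s^N\eta,\ q_1,\dots,q_m)$$
sends $\varphi_0$ to a unit of $\mathcal O$ with residue $f$. It therefore defines a homomorphism $\mathcal P[\varphi_0^{-1}]\to\mathcal O[s^{-1}]$. The values of $\Lambda$ and $M$ under this homomorphism have entries in $\mathcal O$, and their residues are still $u$ and $J^{-1}$.

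Now replace $\Lambda$ by
$$\Lambda+M\cdot\big(X_*-q_*(\Lambda)\big),$$
where $q_*(\Lambda)$ is obtained by substituting $\Lambda$ for $u$. Suppose that the value $\lambda$ of the old vector satisfies $\lambda\equiv u$ modulo $s^j$, with $j\ge1$. Then
$$q_*(\lambda)-q_*(u)\equiv J\cdot(\lambda-u)\pmod{s^{j+1}}.$$
The value of $X_*$ is $q_*(u)$, so the value of the new vector is congruent to $u$ modulo $s^{j+1}$. After $N$ such steps, we may assume that the value of $\Lambda$ is congruent to $u$ modulo $s^{N+1}$.

The value of $\psi=s^{-N}\big(X_0-q_0(\Lambda)\big)$ then lies in $\eta+s\mathcal O$. Choose $r\ge1$ with $\varphi_0^r\psi\in\mathcal P$. The value of this polynomial lies both in $R[\eta][s^{\pm1}]$ and in $f^r\eta+s\mathcal O$. Hence it lies in $f^r\eta+sR[\eta][s]$.

The integer $r$ does not depend on $g$. Substituting $\eta=g^r$, we obtain $(fg)^r\in R_{q'}$ for $q'=(q_0+s^Ng^r,q_1,\dots,q_m)$. ∎

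*Proof of Proposition 3.1.* Fix an order $N_0\ge1$. Consider the ideals of $R$ generated by finitely many elements which are all admissible for one and the same perturbation of $q$ of order $N_0$. The zero ideal, generated by the empty set, is among them. Let $I=(f_1,\dots,f_l)$ be maximal in this family, and replace $q$ by a corresponding perturbation.

Every element of $I$ has the form $\sum f_ig_i$. We can apply Lemma 3.2 to the terms $f_ig_i$ one after another, each time at an order high enough to preserve what has already been obtained. This gives:

$(*)$ *For every finite subset of $I$, there is a perturbation $q'$ of order $N_0$ such that this subset is integral over $R_{q'}$ and $f_1,\dots,f_l$ are admissible for $q'$.*

Note also that $\operatorname{Spec}R\to\operatorname{Spec}R_{q'}$ is a monomorphism, since the monomorphism $\bar q$ factors through it.

Suppose that $I\ne R$. Apply (M2) to the restriction of $\bar q$ to $\operatorname{Spec}(R/I)$. We obtain $t\in k[\bar q]$ with $t\notin\sqrt I$, and an integer $j$, such that
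$$t^ju_i\in k[\bar q]+I\qquad(i=1,\dots,m).$$
By $(*)$, we can choose $q'$ so that all the $t^ju_i$ are integral over $R_{q'}$. Then $R[t^{-1}]$ is finite over its subring $R_{q'}[t^{-1}]$, and the two rings coincide by (M1).

Choose a maximal ideal $\mathfrak m\supset I$ with $t\notin\mathfrak m$. Since $\bar q$ is injective on tangent spaces, some maximal minor $\delta$ of its Jacobian matrix lies outside $\mathfrak m$. For $r$ large we have $t^r\delta\in R_{q'}$, and then $f=t\cdot(t^r\delta)$ is admissible for $q'$. As $f\notin\mathfrak m$, this contradicts the maximality of $I$.

So $I=R$. By $(*)$, we can choose $q'$ so that $u_1,\dots,u_m$ are integral over $R_{q'}$. Then $R_{q'}=R$ by (M1). ∎

## 4. Nonproper actions with smooth quotient morphisms

### 4.1. Lifts

We keep the notation of Section 3. Fix $N\ge1$, and let $\mathcal B=R[s,v_1,\dots,v_r]$. We say that $h\in\mathcal B$ *lifts* $g\in R[s]$ if
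$$h\equiv g+s^N(\ell_1v_1+\dots+\ell_rv_r)\pmod{s^{N+1}}$$
for some $\ell_i\in R$. Every element of $R[s]$ lifts itself. Sums and products of lifts are lifts of the corresponding sums and products.

**Lemma 4.1.** *Let $q$ be a generating deformation of a monomorphism, and let $N$ be sufficiently large in terms of $q$. If $h_0,\dots,h_m\in\mathcal B$ lift $q_0,\dots,q_m$, then every element of $R[s]$ has a lift belonging to $k[s^{\pm1}][h_0,\dots,h_m]$.*

*Proof.* It suffices to lift $u_1,\dots,u_m$. Choose $\Lambda\in\mathcal P^m$ with $\Lambda(q)\equiv u$ modulo $sR[s]$, and let $N$ exceed the pole orders of its coefficients. Then $\lambda=\Lambda(h)$ has entries in $\mathcal B\cap k[s^{\pm1}][h]$, and $\lambda\equiv u$ modulo $s$.

The Jacobian matrix of $\bar q$ has rank $m$ everywhere, so it has a left inverse $M(u)$ with entries in $R$. Put
$$\lambda^+=\lambda+M(\lambda)\big(h-q(\lambda)\big).$$
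Its entries again lie in $\mathcal B\cap k[s^{\pm1}][h]$. If $\lambda\equiv u$ modulo $s^j$ with $j\geq1$, Taylor's formula gives
$$\lambda^+\equiv u+M(\lambda)\big(h-q(u)\big)\pmod{s^{j+1}}.$$
For $j<N$, this says that $\lambda^+\equiv u$ modulo $s^{j+1}$. For $j=N$, it says that $\lambda^+$ lifts $u$. So $N$ iterations produce the required lifts. ∎

### 4.2. Proof of the Theorem

By taking products with affine spaces on which $\mathbb G_a$ acts trivially, we reduce to the case $n=6$. Let $R=k[x,y,z]$, and let $a,b,c,w,e\in R$ be as in Section 2.

**4.2.1. Choice of deformations.** The three quadruples
$$(x,e,c,a),\qquad(e,c,a,w),\qquad(c,b,a,w)$$
are monomorphisms, by Lemma 2.3 and Proposition 2.2. Apply Proposition 3.1 to them in turn, at orders high enough for 3.1.2 to preserve the earlier conclusions. We obtain deformations $x_s,e_s,c_s,b_s,a_s,w_s\in R[s]$ of the six functions, such that
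$$(x_s,e_s,c_s,a_s),\qquad(e_s,c_s,a_s,w_s),\qquad(c_s,b_s,a_s,w_s) \tag{4.1}$$
are all generating.

We may moreover assume that
$$x_s=x,\qquad e_s=\mu y+a_sx .$$
Indeed, the assignment $(x,y,z)\mapsto\big(x_s,\ \mu^{-1}(e_s-a_sx_s),\ z\big)$ defines a continuous $k[[s]]$-automorphism of $R[[s]]$ which is the identity modulo $s$. Applying its inverse to the six deformations gives the two equalities, and leaves the residues in 3.1.1 unchanged. We then truncate $c_s,b_s,a_s,w_s$ at a high order and redefine $e_s$ as $\mu y+a_sx$. By the argument of 3.1.2, the quadruples (4.1) remain generating.

**4.2.2. Changes of coordinates over $\{s\neq0\}$.** Choose $N$ so that Lemma 4.1 applies to the three quadruples (4.1), and let
$$\mathcal B=k[s,x,y,z,v_1,v_2].$$
Put
$$C=c_s+s^Nv_1,\qquad A=a_s+s^Nv_2,\qquad E=\mu y+Ax .$$
These elements lift $c_s$, $a_s$ and $e_s$. The tuple $(x,E,z,C,A)$ is a coordinate system of $\mathcal B[s^{-1}]$ over $k[s^{\pm1}]$. Its Jacobian determinant with respect to $(x,y,z,v_1,v_2)$ is $\mu s^{2N}$.

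Using Lemma 4.1, we perform three elementary changes of coordinates.

1. Add to $z$ a lift of $w_s-z$ lying in $k[s^{\pm1}][x,E,C,A]$. The new coordinate $W$ lifts $w_s$.
2. Add to $x$ a lift of $b_s-x$ lying in $k[s^{\pm1}][E,C,A,W]$. The new coordinate $B$ lifts $b_s$.
3. Subtract from $E$ a lift of $e_s$ lying in $k[s^{\pm1}][C,B,A,W]$. The new coordinate lifts $0$.

The coordinate obtained in the last step has the form $s^N\zeta$, where $\zeta\in\mathcal B$ and
$$\zeta\equiv\ell_1v_1+\ell_2v_2\pmod s,\qquad \ell_1,\ell_2\in R .$$
Thus $C,B,A,W,\zeta$ belong to $\mathcal B$, and
$$\mathcal B[s^{-1}]=k[s^{\pm1}][C,B,A,\zeta,W]. \tag{4.2}$$

We claim that $\ell_1$ and $\ell_2$ have no common zero. The Jacobian matrix of $(C,B,A,W,s^N\zeta)$ has determinant $\pm\mu s^{2N}$. Since these five functions are lifts, the columns corresponding to $v_1$ and $v_2$ are divisible by $s^N$. Dividing each of these two columns by $s^N$ gives a matrix over $\mathcal B$ with determinant $\pm\mu$. Modulo $s$, its last row is $(0,0,0,\ell_1,\ell_2)$. This proves the claim.

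**4.2.3. The quotient morphism.** Let
$$\pi=(s,C,B,A,\zeta):\mathbb A^6=\operatorname{Spec}\mathcal B\longrightarrow\mathbb A^5 .$$
Its restriction over $\{s=0\}$ is
$$\pi_0(u,v_1,v_2)=\big(F(u),\ \ell_1(u)v_1+\ell_2(u)v_2\big),\qquad u=(x,y,z).$$
The map $F$ is étale and surjective, and $(\ell_1,\ell_2)$ vanishes nowhere. So $\pi_0$ is smooth and surjective. Its fiber over a point $(\xi,t)\in\mathbb A^3\times\mathbb A^1$ is a disjoint union of affine lines, one for each point of $F^{-1}(\xi)$.

By (4.2) and Lemma 1.1, the derivation $\partial=\operatorname{Jac}(C,B,A,\zeta,\,\cdot\,)$ generates a fixed point free $\mathbb G_a$-action on $\mathbb A^6$. Its ring of invariants is $k[s,C,B,A,\zeta]$, and its quotient morphism $\pi$ is smooth. Over $\{s\neq0\}$, $\pi$ is a trivial $\mathbb G_a$-bundle by (4.2). This proves a) and b).

Since there are no fixed points, each line in a fiber of $\pi_0$ is an orbit. So c) follows from Proposition 2.2. Finally, $\pi_0$ has disconnected fibers, so the action is not proper by Lemma 1.1. ∎

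### 4.3. The fivefold

We prove the second Corollary. Consider the Jacobian matrix of $(C,B,A,W)$ with respect to $(x,y,z,v_1,v_2)$. Each of its $4\times4$ minors involves one of the last two columns, and is therefore divisible by $s^N$. Hence
$$D=s^{-N}\operatorname{Jac}(C,B,A,W,\,\cdot\,)$$
is a derivation of $\mathcal B$.

In the coordinates (4.2), $D=\pm\mu\,\partial/\partial\zeta$. So $D$ is locally nilpotent, commutes with $\partial$, and has a constant multiple of $\zeta$ as a slice. Consequently $\mathbb A^6\simeq X\times\mathbb A^1$, where $X=\{\zeta=0\}$, and the action generated by $\partial$ comes from an action on $X$.

The variety $X$ is smooth, and it is contractible when $k=\mathbb C$. The action on $X$ is fixed point free and not proper. Its quotient morphism $(s,C,B,A):X\to\mathbb A^4$ is a base change of $\pi$, hence is smooth and surjective. ∎

### 4.4. The situation in dimension four

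Our actions preserve a coordinate, like those studied in [DFJ14, Kal18]. On $\mathbb A^4$, an example of this kind would require a noninvertible Keller map of the plane.

**Proposition 4.2.** *Assume that every Keller map of $\mathbb A^2_{\mathbb C}$ is an automorphism. Then every fixed point free $\mathbb G_a$-action on $\mathbb A^4_{\mathbb C}$ which preserves a coordinate $s$ and has a smooth quotient morphism is a translation.*

*Proof.* By [Kal18, Theorem 0.2], the quotient $Q$ is an affine variety, and every fiber $Q_\lambda$ of $s:Q\to\mathbb A^1$ is the product of a curve $\Gamma_\lambda$ with $\mathbb A^1$. By [Kal04], the action on $\{s=\lambda\}\simeq\mathbb A^3$ is a translation. The smooth quotient morphism therefore induces an étale morphism $\mathbb A^2\to\Gamma_\lambda\times\mathbb A^1$.

The restriction of $\mathbb A^2\to\Gamma_\lambda$ to a general line is nonconstant, hence finite and surjective. So $\mathbb A^2\to\Gamma_\lambda$ is a smooth surjection, and $\Gamma_\lambda$ is smooth. Being dominated by $\mathbb A^1$, it is isomorphic to $\mathbb A^1$.

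Thus $\mathbb A^2\to Q_\lambda$ is a Keller map, and it is an isomorphism by hypothesis. Every fiber of $\mathbb A^4\to Q$ is then a single orbit. The morphism $\mathbb G_a\times\mathbb A^4\to\mathbb A^4\times_Q\mathbb A^4$ is étale and bijective, hence an isomorphism. So the action is proper, and it is a translation by [Kal18, Theorem 0.1]. ∎
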